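# An elementary proof of the Hartogs–Bochner theorem in the complex projective plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkis and Dwilewicz–Merker proved that all continuous CR functions on a globally minimal $C^2$ hypersurface dividing $\mathbb P^2$ extend holomorphically to one and the same side. The known proofs rest on the Levi problem over projective space or on Harvey–Lawson theory, and also on the propagation of CR extension along orbits. We give a short proof that uses none of these. Its global part is a residue computation on a pencil of lines. Its local part uses a single analytic disc.

## 1. Introduction

Let $M\subset\mathbb P^2=P_2(\mathbb C)$ be a compact connected real hypersurface of class $C^2$ that divides $\mathbb P^2$ into two domains $U^+$ and $U^-$. A *CR curve* is a piecewise $C^1$ curve in $M$ tangent to $H=TM\cap iTM$. We call $M$ *globally minimal* if any two of its points are joined by a CR curve.

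**Theorem.** *If $M$ is globally minimal, its sides can be labelled so that:*

1. *every continuous CR function on $M$ extends to a function continuous on $\overline{U^+}$ and holomorphic on $U^+$;*
2. *every holomorphic function on $U^-$ is constant.*

This is Theorem 1.1 of Dwilewicz and Merker [DM], who state (2) for functions continuous up to $M$.

### Previous proofs

The theorem is due to Sarkis [S1], who obtained it by solving a boundary problem of Harvey–Lawson type. There are two later simplifications. Both first reduce to functions holomorphic near $M$. For this they quote the theorem of Trépreau, Merker and Jöricke [T1, T2, M, J] that CR functions on a globally minimal hypersurface extend to a one-sided neighbourhood.

- Dwilewicz and Merker [DM] then use Takeuchi's theorem [Ta] to embed one side in $\mathbb C^N$. They apply the generalized Bochner theorem of Harvey–Lawson theory [HL] to the image.
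- Sarkis [S2, §3.1 of the arXiv version] gives the shortest deduction I know. By the solution of the Levi problem over $\mathbb P^n$ [F, Ta], a domain with a nonconstant holomorphic function has a Stein envelope of holomorphy. He applies the Hartogs theorem for Stein manifolds in that envelope.

In both cases most of the work lies in the quoted theorems.

### What is new

The contribution is a proof that needs none of those theorems.

- **Section 2** is the main new step. It shows directly that $\mathbb P^2$ is not the union of two domains that each carry a nonconstant holomorphic function. The tools are one-variable function theory and the rank of a matrix. No envelope, embedding, Stein manifold or analytic variety is constructed.
- **Section 3** replaces both the one-sided extension theorem and the propagation theorem by one lemma. It needs no approximation of CR functions, no dependence of Bishop discs on parameters, and no deformation of $M$.

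I do not remove the hypothesis of global minimality. See [S2] for a result in that direction.

Several ideas are borrowed. The analytic continuation of rank conditions on Cauchy integrals, starting from a moment condition, comes from Wermer [W], Royden [R] and Harvey–Lawson [HL]. Lemma 2 is a form of Trépreau's theorem [T1], which Chirka [C] extended to continuous graphs. Its proof combines Bishop's disc [B], the familiar device of sliding a disc vertically, and an easy case of the strong disc theorem (see [V]). The jump argument in Section 4 is classical and goes back to Andreotti–Hill and Chirka (see [K]).

### Textbook facts used

Apart from standard material such as the contraction principle and Frobenius's theorem, we use three facts.

**(H) Hartogs radius** [V]. Let $\sum a_k(t)z^k$ be the expansion of a function holomorphic near $\{0\}\times D$, where $D\subset\mathbb C$ is a disc. Let $R(t)$ be the supremum of those $r\le 1$ for which the series converges uniformly on $\{|z|\le r\}$ times some neighbourhood of $t$. Then $-\log R$ is subharmonic on $D$.

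**(D) $H^{0,1}(\mathbb P^2)=0$** [GH]. Every $\bar\partial$-closed $(0,1)$-current on $\mathbb P^2$ equals $\bar\partial F$ for some distribution $F$.

**(P) Plemelj's formula** [K, Ch. 1]. Work in a coordinate ball, and let $\nu$ be the unit normal to $M$ pointing into $U^+$. Let $\psi$ be continuous with compact support on $M$ in this ball. Its Bochner–Martinelli integral is
$$G=4\sum_j(\partial_{z_j}\Phi)*(\psi\,\partial_{\bar z_j}1_{U^+}),$$
where $\Phi$ is the Newton kernel, $\Delta\Phi=\delta_0$. Then $G(x+\varepsilon\nu(x))-G(x-\varepsilon\nu(x))\to\psi(x)$ as $\varepsilon\downarrow0$, locally uniformly in $x\in M$.

## 2. Two domains that cover the plane

**Proposition 1.** *Let $\mathbb P^2=U\cup V$, with $U$ and $V$ open and connected. If $f\in\mathcal O(U)$ and $g\in\mathcal O(V)$, then $f$ or $g$ is constant.*

*Proof.* Suppose that neither is constant. We shall build a function whose modulus exceeds its maximum on a contour both inside and outside the contour, and then show that this is impossible.

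**Setting.** The set $W=U\cap V$ is nonempty and connected, by Mayer–Vietoris and $H_1(\mathbb P^2)=0$. Choose homogeneous coordinates with $o=[0:1:0]\in W$, and write $(z,w)$ for $[1:z:w]$. The lines $w=\mathrm{const}$ all pass through $o$. The vector field $\partial/\partial z$ is holomorphic on $\mathbb P^2$ and vanishes on the line at infinity $L_\infty$. For $X\subset\mathbb P^2$, put $X_w=\{z\in\mathbb C:(z,w)\in X\}$.

Let $h\in\mathcal O(W)$ be nonconstant. Then $h_z\not\equiv0$, since otherwise $h$ would equal $h(o)$ near $o$ on every line through $o$. As $h_z(o)=0$, the function $h_z$ is also nonconstant. Moreover, the set
$$\Sigma(h)=\{w:\ h(\cdot,w)\text{ is constant on some component of }W_w\}$$
is countable. Indeed, countably many bidiscs cover $W\cap\mathbb C^2$, and in each of them the values $w$ with $h_z(\cdot,w)\equiv0$ are isolated.

The sets $A=\mathbb P^2\setminus U$ and $B=\mathbb P^2\setminus V$ are compact and disjoint, and neither contains $o$. Hence $A_w$ and $B_w$ are disjoint compact subsets of $\mathbb C$, and $W_w=\mathbb C\setminus(A_w\cup B_w)$. Call a cycle $\gamma$ in $W_w$ *admissible for $w$* if its index is $1$ on $A_w$ and $0$ on $B_w$.

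An example is $\partial K$, where $K$ is a nonempty finite union of closed grid squares that contains $A_w$ in its interior and misses $B_w$. Any two admissible cycles are homologous in $W_w$. By compactness of $A$ and $B$, a cycle admissible for $w$ is admissible for all nearby values.

**Step 1: a function that is large on both sides of a contour.** Replacing $f,g$ by $f_z,g_z$, we may assume that both vanish on $L_\infty$. Fix $w_0\notin\Sigma(f)\cup\Sigma(g)$, and take $K$ as above for $w_0$. Working on the line $w=w_0$, normalize so that
$$\max_{\partial K}|f|=\max_{\partial K}|g|=1.$$
The maximum principle gives $|g|\le1$ on $K$. It also gives $|f|\le1$ off $K$, because $f$ is holomorphic at the point $o$, which is $z=\infty$.

By the open mapping theorem, there are $a_0,a_1\in W_{w_0}$ with $|g(a_0,w_0)|>1$ and $|f(a_1,w_0)|>1$. Necessarily $a_0\notin K$ and $a_1\in\operatorname{int}K$. So at each of these points the other function has modulus at most $1$. For a large integer $N\ge2$, the function $s=f^N+g^N\in\mathcal O(W)$ therefore satisfies
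$$|s(a_j,w_0)|>2\ge\max_{\partial K}|s(\cdot,w_0)|,\qquad \operatorname{ind}_{\partial K}(a_j)=j\qquad(j=0,1).\tag{1}$$
This function is nonconstant and vanishes to order at least $2$ on $L_\infty\cap W$.

**Step 2: its moments vanish.** We claim that for every $w$ and every admissible $\gamma$,
$$\int_\gamma z^k s(z,w)^l\,dz=0\qquad(0\le k<l).\tag{2}$$
The integral does not depend on $\gamma$, so it is an entire function of $w$. In the chart $(z',w')=(z/w,1/w)$, the line $L_\infty$ is $w'=0$. Choose a cycle $\gamma'$ in the $z'$-plane that is admissible, in the same sense, for $w'=0$. For large $|w|$, the dilated cycle $w\gamma'$ is admissible for $w$, and $s=O(|w|^{-2})$ on it. The integral is thus $O(|w|^{k+1-2l})$, which tends to $0$. Liouville's theorem gives (2).

**Step 3: good and bad points.** Let $S$ be the shift on sequences $c=(c_k)_{k\ge0}$, given by $(Sc)_k=c_{k+1}$. Put
$$\mathcal R=\{c:\ Q(S)c=0\text{ for some polynomial }Q\text{ with }Q(0)\ne0\}.$$
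This is a vector space, as one sees by multiplying the polynomials. It contains $(\lambda^k)_{k\ge0}$ for every $\lambda\ne0$. It does not contain $(1,0,0,\dots)$.

Let $W'$ be the set of points $p=(a,w)\in W\cap\mathbb C^2$ with $s(p)s_z(p)\ne0$ and $w\notin\Sigma(s)$. It is obtained from $W$ by removing a proper analytic subset and countably many complex lines. It is therefore connected and has full measure in $W$.

For $p=(a,w)\in W'$, the level set $\{z\in W_w:s(z,w)=s(p)\}$ is discrete and contains $a$. Choose an admissible $\gamma$ that avoids it. Writing $s=s(z,w)$, define
$$c_k(p)=\frac1{2\pi i}\int_\gamma\big((z-a)s\big)^k\left(\frac{s_z}{s-s(p)}-\frac1{z-a}\right)dz,\qquad k\ge0.\tag{3}$$
Call $p$ *good* if $c(p)\in\mathcal R$, and *bad* otherwise.

This does not depend on $\gamma$. The integrand has no pole at $z=a$, because $s_z(p)\ne0$. At any other point $b$ of the level set, its residue is $m\lambda^k$, where $m$ is the multiplicity of $b$ and $\lambda=(b-a)s(p)\ne0$. By the residue theorem, changing $\gamma$ changes $c(p)$ by an element of $\mathcal R$.

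**Step 4: either almost all points are good, or almost all are bad.** On a small ball $D$ about a point of $W'$, a single cycle $\gamma$ can be used in (3). The $c_k$ are then holomorphic on $D$. We have $c\in\mathcal R$ exactly when
$$\operatorname{rank}(c,Sc,\dots,S^dc)=\operatorname{rank}(Sc,\dots,S^dc)\quad\text{for some }d\ge1.$$
Each of these countably many ranks is constant almost everywhere on $D$, since a holomorphic minor vanishes either identically or only on a null set. So the alternative holds on $D$. As $W'$ is connected, the same alternative holds throughout $W'$.

**Step 5: the contradiction.** Let $p=(a,w)\in W'$, and suppose that $|s(p)|>\max_\gamma|s(\cdot,w)|$ for an admissible $\gamma$. Expand $1/(s-s(p))$ in powers of $s/s(p)$. The first term of (3) becomes a series of multiples of the integrals
$$\int_\gamma(z-a)^ks^{k+l}s_z\,dz=-\frac{k}{k+l+1}\int_\gamma(z-a)^{k-1}s^{k+l+1}\,dz,\qquad l\ge0.$$
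These vanish, trivially for $k=0$ and by (2) for $k\ge1$. For $k\ge1$, the second term of (3) also vanishes by (2). Hence
$$c(p)=(-\operatorname{ind}_\gamma(a),0,0,\dots).$$
By (1), this applies with $\gamma=\partial K$ near both $(a_0,w_0)$ and $(a_1,w_0)$. All points of $W'$ near the first are good, and all points of $W'$ near the second are bad. This contradicts Step 4. ∎

## 3. Common singularities

Let $f^+\in\mathcal O(U^+)$ and $f^-\in\mathcal O(U^-)$, with no assumption on their boundary behaviour. We say that $f^\pm$ *extends across* $x\in M$ if some function holomorphic near $x$ agrees with $f^\pm$ on the side $U^\pm$. Let $E\subset M$ be the closed set of points across which neither function extends.

**Lemma 2.** *Every point $p\in E$ lies on a holomorphic disc contained in $E$.*

*Proof.* Choose affine coordinates $(z,w)$, with $w=u+iv$, such that $p=0$, $T_pM=\{v=0\}$, and $U^+$ lies above $M$. After a dilation, the sides are given in the box $|z|,|u|,|v|<3$ by
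$$U^\pm=\{\pm(v-\rho(z,u))>0\}.$$
Using a cutoff, we may take $\rho\in C^2(\mathbb C\times\mathbb R)$ with $|\rho|\le\frac1{10}$ and $|\nabla\rho|\le\frac1{10}$. Let $\mathbb D$ be the unit disc.

**Step 1: one disc with boundary on $M$.** Let $T$ be harmonic conjugation on real $L^2(\partial\mathbb D,d\theta/2\pi)$, normalized so that its values have mean zero. It has norm $1$ and commutes with $d/d\theta$. Hence $u\mapsto-T[\rho(e^{i\theta},u)]$ is a contraction of $L^2$. It preserves the $L^2$-closed set $\{u\in W^{1,2}:\|u'\|_2\le\frac15\}$, because $\frac1{10}(1+\frac15)\le\frac15$.

Let $u$ be its fixed point in that set. Then $u+i\rho(e^{i\theta},u)$ is the boundary value of a holomorphic function $h=\sum h_kz^k$, with $|h_0|\le\frac1{10}$ and $\sum k^2|h_k|^2\le\frac2{25}$. Cauchy–Schwarz gives $\sum|h_k|<\frac12$. Thus $h$ is continuous on $\overline{\mathbb D}$, and
$$|h|<\tfrac12,\qquad \operatorname{Re}h(0)=0,\qquad (z,h(z))\in M\ \text{ for }|z|=1.$$

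**Step 2: sliding the disc.** Let $\Gamma=\{t\in\mathbb C:|\operatorname{Re}t|<\operatorname{Im}t<2\}$. For $|\zeta|=1$ and $t\in\pm\Gamma$, the bound on $\nabla\rho$ gives $(\zeta,h(\zeta)+t)\in U^\pm$. So
$$F^\pm(z,t)=\frac1{2\pi i}\int_{|\zeta|=1}\frac{f^\pm(\zeta,h(\zeta)+t)}{\zeta-z}\,d\zeta$$
is holomorphic on $\mathbb D\times(\pm\Gamma)$. On this set,
$$F^\pm(z,t)=f^\pm(z,h(z)+t)\quad\text{whenever }(z,h(z)+t)\in U^\pm.\tag{4}$$
For $\pm\operatorname{Im}t>1$ this is Cauchy's formula, since the whole translated disc lies in $U^\pm$. The other cases follow by analytic continuation along vertical segments in $t$.

The point $p$ corresponds to $z=0$, $t=-h(0)\in i\mathbb R$. If $h(0)\ne0$, this $t$ lies in $\Gamma$ or in $-\Gamma$, and (4) extends $f^+$ or $f^-$ across $p$. Since $p\in E$, we must have $h(0)=0$.

**Step 3: the disc lies in $E$.** We claim that *if $F^+$ extends holomorphically to a neighbourhood of one point of $\mathbb D\times\{0\}$, then it does so at every point of $\mathbb D\times\{0\}$.*

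After an automorphism of $\mathbb D$, we may assume that the given point is $(0,0)$. Expand $F^+=\sum a_k(t)z^k$ for $t$ near $0$. By (H), the function $\sigma=-\log R$ is subharmonic, finite and nonnegative. It vanishes on $\Gamma$, which contains a quarter of every small circle about $0$. The mean value inequality and upper semicontinuity give
$$\sigma(0)\le\tfrac34\limsup_{t\to0}\sigma(t)\le\tfrac34\sigma(0).$$
So $R(0)=1$, which proves the claim. The same holds for $F^-$.

By (4) and the identity theorem, an extension of $F^\pm$ at $(0,0)$ would extend $f^\pm$ across $p$. Hence neither $F^+$ nor $F^-$ extends at any point $(z,0)$.

Now suppose that $(z,h(z))$ lay in $U^+$, in $U^-$ or in $M\setminus E$ for some $z\in\mathbb D$. Then one of $f^\pm$ would be holomorphic near that point, possibly after extension. By (4), it would extend the corresponding $F^\pm$ at $(z,0)$, which we have just excluded. Therefore $(z,h(z))\in E$ for all $z\in\mathbb D$. ∎

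**Corollary 3.** *If $M$ is globally minimal, then $E=\emptyset$.*

*Proof.* The discs of Lemma 2 are integral surfaces of the $C^1$ plane field $H$. A CR curve through the centre of such a disc stays in the disc for a short time. Indeed, in the coordinates above, $H$ has an equation $dw=\alpha(z,u)\,dz$ with $\alpha\in C^1$. Along the curve, both $u$ and $\operatorname{Re}h(z)$ solve $\dot u=\operatorname{Re}(\alpha(z,u)\dot z)$, so they coincide.

The set of times at which a CR curve lies in $E$ is thus both open and closed. If $E\ne\emptyset$, global minimality gives $E=M$. Then $H$ has an integral surface through every point, so by Frobenius's theorem it defines a foliation of $M$. Each CR curve stays in one leaf, and a leaf has measure zero in $M$. This contradicts global minimality. ∎

## 4. Proof of the theorem

**Part (2).** Suppose that there are nonconstant functions $f^+\in\mathcal O(U^+)$ and $f^-\in\mathcal O(U^-)$. Fix a collar $M\times(-1,1)$ of $M$. Around each point across which $f^+$ extends, choose a product neighbourhood $\omega\times(-\varepsilon,\varepsilon)$, with $\omega$ connected, to which it extends.

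Every component of the intersection of two such neighbourhoods meets $U^+$. So these extensions agree, and they extend $f^+$ to a domain $V^+\supset U^+$. In the same way, $f^-$ extends to a domain $V^-\supset U^-$.

By Corollary 3, $V^+\cup V^-=\mathbb P^2$. This contradicts Proposition 1. Hence one side carries only constant holomorphic functions, and we label it $U^-$.

**Part (1).** Let $\varphi$ be a continuous CR function on $M$. The weak tangential Cauchy–Riemann equations say exactly that the current $\varphi\,\bar\partial1_{U^+}$ is $\bar\partial$-closed. By (D), there is a distribution $F$ on $\mathbb P^2$ with
$$\bar\partial F=\varphi\,\bar\partial1_{U^+}.$$
It is holomorphic off $M$. By part (2), we may subtract a constant so that $F=0$ on $U^-$.

Fix $x_0\in M$ and a cutoff $\chi$ that is supported in a coordinate ball and equals $1$ near $x_0$. Let $G$ be the Bochner–Martinelli integral of $\chi\varphi$. Near $x_0$,
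$$\Delta G=4\sum_j\partial_{z_j}\big(\varphi\,\partial_{\bar z_j}1_{U^+}\big)=\Delta F.$$
So $F-G$ is harmonic, and in particular continuous, near $x_0$. By (P),
$$F(x+\varepsilon\nu(x))=F(x+\varepsilon\nu(x))-F(x-\varepsilon\nu(x))\longrightarrow\varphi(x)\qquad(\varepsilon\downarrow0),$$
uniformly for $x\in M$ near $x_0$. Since $M$ is $C^2$, the map $(x,\varepsilon)\mapsto x+\varepsilon\nu(x)$ is a local $C^1$ diffeomorphism. Thus $F|_{U^+}$ extends continuously to $\overline{U^+}$ with boundary values $\varphi$. ∎

## 5. Two variants

Remark 1.2 of [DM] mentions two variants of the theorem. The same method gives both.

**Functions holomorphic near $M$.** Here global minimality is not needed. Let $\Omega$ be a connected open neighbourhood of $M$. By Proposition 1, one of the domains $U^\pm\cup\Omega$ carries only constant holomorphic functions. By (D), every function in $\mathcal O(\Omega)$ is a difference of functions holomorphic on these two domains. It therefore extends to the other domain.

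**The spaces $\mathbb P^n$, $n\ge3$.** Facts (H), (D) and (P) hold in all dimensions, with $-\log R$ plurisubharmonic. Three changes are needed.

1. In Section 2, take $w\in\mathbb C^{n-1}$ and prove (2) on each complex line through $w=0$. The set $\Sigma(h)$ lies in a countable union of complex submanifolds of positive codimension, so $W'$ is still connected and of full measure.
2. In Lemma 2, construct the disc over $\mathbb De$, for any unit vector $e\in\mathbb C^{n-1}$. Translate it by $(t',t)\in e^\perp\times\mathbb C$ in the cone $|t'|+|\operatorname{Re}t|<\operatorname{Im}t<2$. The factor $\frac34$ becomes another constant less than $1$. We obtain a disc in $E$ through $p$ in every direction of $H_p$.
3. In Corollary 3, let $x(\tau)$ be a CR curve near $E$ in a chart, and let $p\in E$ be a point nearest to $x(\tau)$. The discs show that $x(\tau)-p\perp H_p$. Since $H$ is Lipschitz, $d(\tau)=\operatorname{dist}(x(\tau),E)$ satisfies $|d'|\le Cd$ almost everywhere, so the curve cannot leave $E$. If $E=M$, the discs force the Levi form to vanish, and $H$ is again integrable.
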